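\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ot}{\otimes}
\newcommand{\vac}{\mathbf{1}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\DV}{\mathfrak{D}_\tau^\rho(V)}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{Deformations of vertex algebras via group-like elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jing, Kong, Li and Tan showed that a compatible action and coaction of a cocommutative nonlocal vertex bialgebra deform a nonlocal vertex algebra into a new one, and that a vertex algebra is deformed into a quantum vertex algebra when the action is commutative and invertible. In this paper, we give a short proof of their theorem. We show that, after an extension of scalars, it is enough to check the axioms on vectors on which the coaction is given by a group-like element. On such vectors each axiom takes a few lines.
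\end{abstract}

\maketitle

\section{Introduction}

In the dictionary between vertex algebra theory and classical algebra, nonlocal vertex algebras correspond to associative algebras, and quantum vertex algebras (see \cite{EK}, \cite{Li1}) correspond to algebras which are commutative up to a braiding. Twisting is a classical source of such algebras. Suppose that a commutative algebra is graded by an abelian group which also acts on it by degree-preserving automorphisms. For $u$ and $v$ of degrees $g$ and $h$, set $u\circ v=u\,g(v)$. This product is associative (see \cite{Z}), and it is commutative up to the operator $u\ot v\mapsto h(u)\ot g^{-1}(v)$. A related twisting, by bicharacters, was used by Borcherds \cite{B} to construct vertex algebras and quantum analogues of them.

Nonlocal vertex bialgebras and their smash products were introduced by Li \cite{Li2}. In \cite{JKLT}, Jing, Kong, Li and Tan considered a nonlocal vertex algebra $V$ carrying a compatible action $\tau$ and coaction $\rho$ of a cocommutative nonlocal vertex bialgebra $H$. Their deformation theorem \cite[Theorems 2.25 and 3.6]{JKLT} states that
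$$Y_\tau(u,x)=\sum Y(u_{(1)},x)\tau(u_{(2)},x),\qquad\text{where }\rho(u)=\sum u_{(1)}\ot u_{(2)},$$
defines a nonlocal vertex algebra $\DV$, and that $\DV$ is a quantum vertex algebra with an explicit braiding $\cS(x)$ if $V$ is a vertex algebra and $\tau$ is commutative and invertible. In their proof, associativity comes from a module for the smash product $V\sharp H$, and $\cS$-locality comes from a skew-symmetry criterion. Unitarity, the hexagon identity and the Yang-Baxter equation are long calculations with iterated coproducts.

More recently, Kong \cite[Section 2]{K1} recast the construction in terms of Sun's twistors of nonlocal vertex algebras (cf. \cite{LPV} for associative algebras). In that approach, one first sets up the deformation theory of twistors and then applies it to an operator on $V\ot V$ built from $\rho$ and $\tau$. The outcome \cite[Theorem 2.49]{K1} asks less of $\tau^{-1}$ and allows $V$ itself to be a quantum vertex algebra. (Our account follows the outline in \cite{K1} and the $\hbar$-adic restatement in \cite[Section 3]{K2}.)

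In this paper, we show that the theorem reduces to the graded situation of the first paragraph, where it can be checked by inspection. No theory of smash products or twistors is needed, and no iterated coproduct is computed. The only result that the proof quotes is the local finiteness of coalgebras and comodules.

Let us explain the reduction. Call $u$ homogeneous of degree $g$ if $\rho(u)=u\ot g$ with $g$ group-like, and write $g(x)=\tau(g,x)$. For $u$ and $v$ of degrees $g$ and $h$, we simply have
$$Y_\tau(u,x)=Y(u,x)g(x),\qquad \cS(x)(u\ot v)=h(-x)u\ot g(x)^{-1}v.$$
Over $\C$ there may be very few homogeneous vectors. But if we allow coefficients in finite-dimensional commutative algebras, then there are enough of them to test every multilinear identity (Lemma \ref{key}). This is the only place where cocommutativity enters. Describing a cocommutative coalgebra by its group-like elements over such algebras is standard in the theory of formal groups (see \cite[Chapter I]{D}), and our use of it resembles the ``even rules'' principle of superalgebra \cite{DM}. The theorems below are known, and what we contribute is their proof by this reduction. The $\phi$-coordinated modules and the lattice examples of \cite{JKLT} are not revisited.

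The plan of the paper is the following. In Section 2, we fix the definitions, prove the reduction lemma, and show that $\DV$ is a nonlocal vertex algebra. In Section 3, we establish the quantum vertex algebra structure, and we then show that the same argument yields Kong's extension.

All vector spaces are over $\C$, and $\N=\{0,1,2,\dots\}$. For a vector space $U$, we set $U((x_1,x_2))=U[[x_1,x_2]][x_1^{-1},x_2^{-1}]$, and we regard a linear map $U\to U\ot\C((x))$ as a $\C((x))$-linear operator on $U\ot\C((x))$. An expression $f(\pm x\pm z)$ is expanded in nonnegative powers of the variable written second.

\section{Deformed nonlocal vertex algebras}

In this section, after recalling the notions involved, we introduce homogeneous vectors and use them to construct $\DV$.

\subsection{Quantum vertex algebras and vertex bialgebras}
Our definitions are those of \cite{JKLT}.

\begin{de}
A {\em nonlocal vertex algebra} consists of a vector space $V$, a vector $\vac$ and a linear map $Y(\cdot,x):V\to\Hom(V,V((x)))$ with the following properties. We have $Y(\vac,x)=1$ and $Y(v,x)\vac\in v+xV[[x]]$ for $v\in V$, and each pair $u,v\in V$ admits $N\in\N$ with
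\begin{align}
&(x_1-x_2)^NY(u,x_1)Y(v,x_2)\in\Hom(V,V((x_1,x_2))),\label{comp}\\
&\big((x_1-x_2)^NY(u,x_1)Y(v,x_2)\big)\big|_{x_1=x_2+x_0}=x_0^NY(Y(u,x_0)v,x_2).\label{assoc}
\end{align}
It is a {\em vertex algebra} if it is also local, i.e., each $[Y(u,x_1),Y(v,x_2)]$ is annihilated by a power of $x_1-x_2$.
\end{de}

We write $Y(x)(u\ot v)=Y(u,x)v$, and we let $\D v$ be the coefficient of $x$ in $Y(v,x)\vac$. A {\em $V$-module} is a space $W$ with a linear map $V\to\Hom(W,W((x)))$ which sends $\vac$ to $1$ and satisfies the analogues of \eqref{comp} and \eqref{assoc}. Modules may also be defined by weak associativity, and Lemma \ref{strong} covers both conventions.

\begin{de}
A {\em quantum vertex algebra} is a nonlocal vertex algebra $V$ with a linear map $\cS(x):V\ot V\to V\ot V\ot\C((x))$ such that
\begin{align}
&\cS^{21}(x)\cS(-x)=1,\label{unit}\\
&\cS^{12}(x)\cS^{13}(x+z)\cS^{23}(z)=\cS^{23}(z)\cS^{13}(x+z)\cS^{12}(x),\label{ybe}\\
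&\cS(x)(Y(z)\ot1)=(Y(z)\ot1)\cS^{23}(x)\cS^{13}(x+z),\label{hex}\\
&[\D\ot1,\cS(x)]=-\frac{d}{dx}\cS(x),\label{shift}
\end{align}
and such that each pair $u,v\in V$ admits $N\in\N$ with
\begin{align}\label{sloc}
&(x_1-x_2)^NY(x_1)(1\ot Y(x_2))\big(\cS(x_1-x_2)(u\ot v)\ot w\big)\\
&\qquad=(x_1-x_2)^NY(v,x_2)Y(u,x_1)w\qquad\text{for all }w\in V.\nonumber
\end{align}
\end{de}

The {\em $\cS$-locality} \eqref{sloc} says in particular that $V$ is a weak quantum vertex algebra.

A {\em nonlocal vertex bialgebra} is a nonlocal vertex algebra $H$ which is also a coalgebra, in such a way that $\Delta:H\to H\ot H$ and $\varepsilon:H\to\C$ are homomorphisms of nonlocal vertex algebras. We write $\Delta(a)=\sum a_{(1)}\ot a_{(2)}$.

\begin{de}\label{data}
Let $H$ be a nonlocal vertex bialgebra and $V$ a nonlocal vertex algebra. An {\em $H$-module nonlocal vertex algebra structure} on $V$ is an $H$-module structure $\tau(\cdot,x):H\to\Hom(V,V\ot\C((x)))$ such that
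\begin{align}\label{act}
&\tau(a,x)\vac=\varepsilon(a)\vac,\\
&\tau(a,x)Y(v,z)=\sum Y(\tau(a_{(1)},x-z)v,z)\,\tau(a_{(2)},x)\nonumber
\end{align}
for $a\in H$, $v\in V$. A {\em right $H$-comodule nonlocal vertex algebra structure} is a comodule structure $\rho:V\to V\ot H$, $v\mapsto\sum v_{(1)}\ot v_{(2)}$, which is a homomorphism of nonlocal vertex algebras. The two structures are {\em compatible} if
\begin{align}\label{compat}
\rho\,\tau(a,x)=(\tau(a,x)\ot1)\rho\qquad\text{for }a\in H.
\end{align}
\end{de}

{\em For the rest of the paper, $H$ is cocommutative, and $\tau$ and $\rho$ are compatible structures on $V$ as in Definition \ref{data}.}

Because $\tau(a,x)v$ is a finite sum, the module axiom takes a simple form (cf. \cite[Lemma 2.17]{JKLT}).

\begin{lem}\label{strong}
For $a,b\in H$, we have $\tau(Y(a,z)b,x)=\tau(a,x+z)\tau(b,x)$.
\end{lem}

\begin{proof}
The series $F(x_1,x)=\tau(a,x_1)\tau(b,x)v$ already lies in $V((x_1,x))$, so the factor $z^N$ can be cancelled from the module version of \eqref{assoc}. If one assumes instead weak associativity,
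$$(z+x)^lF(z+x,x)=(z+x)^l\tau(Y(a,z)b,x)v,$$
take $l$ so large that $x_1^lF$ has no pole in $x_1$. Then $z+x$ may be replaced by $x+z$, and $(x+z)^l$ can be cancelled in $V((x))((z))$.
\end{proof}

\subsection{Homogeneous vectors}
The letter $R$ will denote a finite-dimensional commutative algebra with identity. Set $U_R=R\ot U$ for a vector space $U$, and extend all maps $R$-linearly. Tensor products of such spaces are taken over $R$, so that $U_R\ot U'_R=(U\ot U')_R$. Every hypothesis on $V$, $H$, $\tau$ and $\rho$, including locality when it is assumed, passes to $V_R$ and $H_R$ by linearity.

\begin{de}
An element $g\in H_R$ is {\em group-like} if $\Delta(g)=g\ot g$ and $\varepsilon(g)=1$. For such $g$, set
$$g(x)=\tau(g,x),\qquad V_R^g=\{u\in V_R\mid\rho(u)=u\ot g\}.$$
The vectors in $V_R^g$ are said to be {\em homogeneous of degree $g$}.
\end{de}

Everything rests on the next lemma, which concerns only the comodule $V$.

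\begin{lem}\label{key}
For $v_1,\dots,v_n\in V$, there exist an algebra $R$, a linear form $\lambda:R\to\C$ and homogeneous vectors $\tilde v_1,\dots,\tilde v_n\in V_R$ such that
$$(\lambda\ot1)(\tilde v_1\ot\cdots\ot\tilde v_n)=v_1\ot\cdots\ot v_n.$$
\end{lem}

\begin{proof}
It is enough to treat one vector $v$, since we may then take $R=R_1\ot\cdots\ot R_n$ and $\lambda=\lambda_1\ot\cdots\ot\lambda_n$.

A finite subset of a comodule (resp. coalgebra) lies in a finite-dimensional subcomodule (resp. subcoalgebra); see \cite[Theorem 5.1.1]{M}. So there are a finite-dimensional subspace $U\ni v$ and a finite-dimensional subcoalgebra $C$ with $\rho(U)\subset U\ot C$. The transpose of $\Delta$ makes $C^*$ an algebra, which is commutative as $H$ is cocommutative. The transpose of $\rho$ makes $U^*$ a $C^*$-module. Let
$$R=C^*\oplus U^*\qquad\text{with }U^*\cdot U^*=0,$$
and let $g\in C^*\ot C\subset H_R$ and $\tilde v\in U^*\ot U\subset V_R$ correspond to the identity maps of $C$ and $U$. By the definition of the product in $R$, the tensors $g\ot g\in C^*\ot C\ot C$ and $\tilde v\ot g\in U^*\ot U\ot C$ correspond to the maps $\Delta|_C$ and $\rho|_U$. Thus they equal $\Delta(g)$ and $\rho(\tilde v)$. Moreover, $\varepsilon(g)=\varepsilon|_C$ is the identity of $R$. Finally, let $\lambda$ be zero on $C^*$ and evaluation at $v$ on $U^*$.
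\end{proof}

\begin{rem}\label{principle}
For any linear map $\Phi$ defined on $V^{\ot n}$, Lemma \ref{key} gives
$$\Phi(v_1\ot\cdots\ot v_n)=(\lambda\ot1)\Phi(\tilde v_1\ot\cdots\ot\tilde v_n).$$
Hence {\em a multilinear identity holds on $V$ once it holds, for all $R$, on homogeneous vectors.} The same is true of \eqref{comp}, \eqref{assoc} and \eqref{sloc}. For these we lift only $u$ and $v$, and leave the vector $w\in V$ on which they act arbitrary. Applying $\lambda\ot1$ to all coefficients shows that an exponent $N$ which works for $(\tilde u,\tilde v)$ and all $w$ also works for $(u,v)$ and all $w$.
\end{rem}

For homogeneous vectors, our hypotheses turn into three rules.

\begin{lem}\label{rules}
Let $u\in V_R^g$ and $v\in V_R^h$, and set $m=Y(g,z)h\in H_R((z))$. Then
\begin{enumerate}
\item[(a)] $g(x)\vac=\vac$ and $g(x)Y(w,z)=Y(g(x-z)w,z)g(x)$ for $w\in V_R$;
\item[(b)] $g(x)$ preserves degrees, i.e., $g(x)v\in V_R^h\ot\C((x))$;
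\item[(c)] $\rho(Y(u,z)v)=Y(u,z)v\ot m$ and $\tau(m,x)=g(x+z)h(x)$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) is \eqref{act} with $a=g$. By \eqref{compat} we have $\rho(g(x)v)=g(x)v\ot h$, which is (b). Part (c) follows from Lemma \ref{strong} and the fact that $\rho$ is a homomorphism.
\end{proof}

\subsection{The nonlocal vertex algebra $\DV$}
The smash product $V\sharp H$ of \cite{Li2} is the space $V\ot H$ with vacuum $\vac\ot\vac$ and
$$Y^\sharp(u\ot a,x)(v\ot b)=\sum Y(u,x)\tau(a_{(1)},x)v\ot Y(a_{(2)},x)b.$$
We need it only to state the last assertion of \cite[Theorem 2.25]{JKLT}, which is the first half of the deformation theorem.

\begin{thm}\label{thm1}
For $u\in V$, set $Y_\tau(u,x)=\sum Y(u_{(1)},x)\tau(u_{(2)},x)$. Then $\DV=(V,Y_\tau,\vac)$ is a nonlocal vertex algebra, and $\rho$ is a homomorphism from $\DV$ to $V\sharp H$.
\end{thm}

\begin{proof}
Since $\tau(a,x)V\subset V\ot\C((x))$, each $Y_\tau(u,x)$ maps $V$ into $V((x))$. Since $\rho(\vac)=\vac\ot\vac$, we have $Y_\tau(\vac,x)=1$. For the rest, Remark \ref{principle} lets us take $u\in V_R^g$ and $v\in V_R^h$. Then
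$$Y_\tau(u,x)=Y(u,x)g(x),$$
so $Y_\tau(u,x)\vac=Y(u,x)\vac$. Thus the creation property holds and $\D$ is unchanged.

By Lemma \ref{rules}(b), $g(x)v$ is a finite sum $\sum_if_i(x)v_i$ with $v_i\in V_R^h$ and $f_i\in\C((x))$. Parts (a) and (c) give, respectively,
\begin{align}
Y_\tau(u,x_1)Y_\tau(v,x_2)&=Y(u,x_1)Y(g(x_1-x_2)v,x_2)\,g(x_1)h(x_2)\label{prod}\\
&=\sum_if_i(x_1-x_2)\,Y(u,x_1)Y(v_i,x_2)\,g(x_1)h(x_2),\nonumber\\
Y_\tau(Y_\tau(u,x_0)v,x_2)&=\sum_if_i(x_0)\,Y(Y(u,x_0)v_i,x_2)\,g(x_2+x_0)h(x_2).\label{iter}
\end{align}
Choose $n$ such that every $x^nf_i(x)$ lies in $\C[[x]]$, and such that \eqref{comp} and \eqref{assoc} hold for $Y$ and every pair $(u,v_i)$ with exponent $n$. For each $w$, we have $g(x_1)h(x_2)w\in V_R\ot\C((x_1,x_2))$. Hence $(x_1-x_2)^{2n}$ times \eqref{prod} maps $V_R$ into $V_R((x_1,x_2))$. Substituting $x_1=x_2+x_0$ in each of the three factors turns it into $x_0^{2n}$ times \eqref{iter}. This proves \eqref{comp} and \eqref{assoc} for $Y_\tau$.

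Finally, Lemma \ref{rules}(c) for the pairs $(u,v_i)$ gives
\begin{align}\label{degree}
\rho(Y_\tau(u,z)v)=Y(u,z)g(z)v\ot Y(g,z)h,
\end{align}
and the right-hand side is $Y^\sharp(u\ot g,z)(v\ot h)=Y^\sharp(\rho(u),z)\rho(v)$.
\end{proof}

\section{The quantum vertex algebra $\DV$}

In this section, we keep the setting of Section 2 and equip $\DV$ with a braiding. We call $\tau$ {\em commutative} if $[\tau(a,x_1),\tau(b,x_2)]=0$ for all $a,b\in H$. We call $\tau$ {\em invertible} if there is a linear map $\tau^{-1}(\cdot,x):H\to\Hom(V,V\ot\C((x)))$ with
\begin{align}\label{conv}
\sum\tau(a_{(1)},x)\tau^{-1}(a_{(2)},x)=\varepsilon(a)=\sum\tau^{-1}(a_{(1)},x)\tau(a_{(2)},x)
\end{align}
for $a\in H$. The second half of the deformation theorem \cite[Theorem 3.6]{JKLT} reads as follows.

\begin{thm}\label{thm2}
Suppose that $V$ is a vertex algebra and that $\tau$ is commutative and invertible. Then $\DV$ is a quantum vertex algebra with
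\begin{align}\label{Sdef}
\cS(x)(u\ot v)=\sum\tau(v_{(2)},-x)u_{(1)}\ot\tau^{-1}(u_{(2)},x)v_{(1)}.
\end{align}
\end{thm}

\begin{proof}
By Remark \ref{principle}, we may work with vectors $u,v,w$ of degrees $g,h,k$. From \eqref{conv} we get $\tau^{-1}(g,x)=g(x)^{-1}$, so
\begin{align}\label{S}
\cS(x)(u\ot v)=h(-x)u\ot g(x)^{-1}v.
\end{align}
Relation \eqref{compat} for $g(x)$ implies the same relation for its inverse. Hence $g(x)^{-1}$ also preserves degrees, and \eqref{S} can be applied repeatedly.

The relation $g(x_1)h(x_2)=h(x_2)g(x_1)$ holds on $V_R\ot\C((x_1))\ot\C((x_2))$. It therefore persists over the field $\C((x))((z))$ when $x_1$ and $x_2$ are replaced by any of $\pm x$, $\pm z$, $\pm(x+z)$. So at these arguments the operators $g,h,k$ and their inverses all commute.

{\em Unitarity.} On vectors of degrees $g$ and $h$, the operators $\cS(-x)$ and $\cS^{21}(x)$ act as $h(x)\ot g(-x)^{-1}$ and $h(x)^{-1}\ot g(-x)$. This gives \eqref{unit}.

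{\em Yang-Baxter equation.} Both sides of \eqref{ybe} send $u\ot v\ot w$ to
$$h(-x)k(-x-z)u\ \ot\ g(x)^{-1}k(-z)v\ \ot\ g(x+z)^{-1}h(z)^{-1}w.$$

{\em Hexagon identity.} As $\Delta$ and $\varepsilon$ are homomorphisms, $m=Y(g,z)h$ satisfies $\Delta(m)=m\ot m$ and $\varepsilon(m)=1$. Applying \eqref{conv} to the coefficients of $m$, we see that $\tau^{-1}(m,x)$ is the inverse of $\tau(m,x)=g(x+z)h(x)$. So by \eqref{degree} and \eqref{S}, the two sides of \eqref{hex} for $Y_\tau$ send $u\ot v\ot w$ to
\begin{align*}
k(-x)Y(u,z)g(z)v\ &\ot\ h(x)^{-1}g(x+z)^{-1}w,\\
Y(k(-x-z)u,z)g(z)k(-x)v\ &\ot\ h(x)^{-1}g(x+z)^{-1}w.
\end{align*}
These are equal by Lemma \ref{rules}(a).

{\em Shift condition.} By \eqref{S}, $\cS(x)$ fixes $\vac\ot w$. Apply the hexagon identity to $u\ot\vac\ot w$ and take the coefficient of $z$. The result is
$$\cS(x)(\D\ot1)=(\D\ot1)\cS(x)+\frac{d}{dx}\cS(x),$$
which is \eqref{shift}.

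{\em $\cS$-locality.} Now let $w$ be arbitrary. By \eqref{prod} and \eqref{S}, the two sides of \eqref{sloc} for $Y_\tau$ are $(x_1-x_2)^N$ times
\begin{align}
&Y(h(-x_1+x_2)u,x_1)Y(v,x_2)\,g(x_1)h(x_2)w,\label{left}\\
&Y(v,x_2)Y(h(x_2-x_1)u,x_1)\,h(x_2)g(x_1)w.\label{right}
\end{align}
Write $h(x)u$ as a finite sum $\sum_jp_j(x)u_j$. Choose $n$ such that every $x^np_j(x)$ lies in $\C[[x]]$ and $(x_1-x_2)^n[Y(u_j,x_1),Y(v,x_2)]=0$ for all $j$. After multiplication by $(x_1-x_2)^n$, the expansions $p_j(-x_1+x_2)$ and $p_j(x_2-x_1)$ become the same power series. Hence \eqref{sloc} holds for all $w$ with $N=2n$.
\end{proof}

\begin{rem}
In \cite{JKLT}, it is further assumed that $\tau^{-1}$ is a compatible $H$-module nonlocal vertex algebra structure which commutes with $\tau$ and with itself. As in Kong's version of the theorem, these assumptions are not needed.
\end{rem}

The proof of the deformation theorem is now complete. Since the locality of $V$ was used only in the last step, we also recover Kong's extension (see \cite[Theorem 2.49]{K1}, \cite[Section 3]{K2}).

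\begin{prop}
Let $(V,\cS_0)$ be a quantum vertex algebra and let $\tau$ be commutative and invertible. Assume that $\cS_0(x)$ commutes with $\tau(a,z)\ot1$ and $1\ot\tau(a,z)$ for $a\in H$, and that
$$(\rho\ot1)\cS_0(x)=\cS_0^{13}(x)(\rho\ot1),\qquad(1\ot\rho)\cS_0(x)=\cS_0^{12}(x)(1\ot\rho).$$
Then $\DV$ is a quantum vertex algebra with braiding $\cS(x)\cS_0(x)$, where $\cS(x)$ is given by \eqref{Sdef}.
\end{prop}

\begin{proof}
In the proof of Lemma \ref{key}, the $i$-th vector is homogeneous in $V_{R_i}$, and $(V^{\ot n})_R=V_{R_1}\ot_\C\cdots\ot_\C V_{R_n}$. By the assumption on $\rho$, each $\cS_0^{ij}(x)$ sends a product of such vectors to a $\C((x))$-linear combination of such products with the same degrees. It also commutes with the operators $g(z)^{\pm1}$ in each factor. By \eqref{S}, it therefore commutes with every $\cS^{pq}(z)$. Likewise, $\cS_0$ satisfies \eqref{hex} for $Y_\tau$, because $Y_\tau(z)=Y(z)(1\ot g(z))$ when the first factor has degree $g$.

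Thus $\cS$ and $\cS_0$ are commuting solutions of \eqref{unit}--\eqref{shift} for $Y_\tau$, so their product is a solution. For \eqref{sloc}, the only change in \eqref{left} is that each $u_j\ot v$ is replaced by $\cS_0(x_1-x_2)(u_j\ot v)$. We compare this with \eqref{right} as before, using the $\cS_0$-locality of the pairs $(u_j,v)$ in place of their locality.
\end{proof}

\end{document}
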